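# A short proof of the Kronecker criterion for projections of Jordan bi-Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Panasyuk's criterion for the reduction of a micro-Jordan bi-Poisson structure with constant eigenvalues to be Kronecker. The kernel of every reduced bivector, exceptional or not, is found by gluing two linear forms on one tangent space. The original formulation of the criterion needs a correction, as we show by examples. Under the original hypotheses we obtain necessary and sufficient conditions, both pointwise and on an open dense set. The result is applied to the diagonal action underlying the classical Gaudin systems.

## 0. Introduction

A pencil $\eta^t=t_1\eta_1+t_2\eta_2$ of Poisson bivectors is Kronecker at a point if all its members with complex $t\ne0$ have the same rank there. Such pencils are a source of integrable systems, since their local Casimir functions generate complete involutive families [1,3,12]. Panasyuk [10] proposed to obtain them by reducing pencils with constant eigenvalues under a locally free action of a Lie group $G$. His central result (Theorem 3.2; we use the numbering of the arXiv version) says that, under suitable transitivity and hamiltonicity assumptions, the reduction is Kronecker iff
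$$\operatorname{rank}G=\operatorname{rank}G_1=\dots=\operatorname{rank}G_N .$$
Here $G_j$ is the stabilizer of a symplectic leaf of the $j$-th degenerate member of the pencil, and rank means the index of the Lie algebra.

The proof in [10] has two stages. For a nondegenerate member it uses the Libermann–Weinstein criterion, the correspondence between symplectic leaves in a dual pair [11], and the Guillemin–Sternberg lemma on the image of the moment map [5]. For a degenerate member it transports the hamiltonian action between leaves, identifies the quotient with the quotient of one leaf, and returns to the first stage. This two-stage scheme is also described in [9]. It underlies the closest later work we know, by Lompert and Panasyuk [7, Theorem 3.7 and its application].

We replace both stages by one observation. A covector in the kernel of the reduced bivector vanishes along the orbit, and along the leaf it equals the differential of a component of the moment map. The orbit and the leaf are transversal. So such a covector is unique, and it exists exactly when the two prescriptions agree on the intersection of their tangent spaces. This identifies the kernel with a coadjoint stabilizer. No dual pairs or quotients of leaves are needed.

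The statement in the arXiv version of [10] cannot be proved verbatim, because it is false. Corollary 1.20 there gives the reduced bivector corank $\operatorname{rank}G$ everywhere, which is true only where the moment is a regular element of $\mathfrak g^*$. Even for $\mathfrak{sl}_2$ some further points must be excluded, and for the affine group of the line the reduction can be nowhere Kronecker although the ranks agree (Examples 4.3 and 4.4). We claim no priority for noticing that a correction is needed. Regularity of the moments and a hypothesis on the codimension of the singular set appear in [7], and [10] has an erratum, which we were unable to consult.

Our contributions are: 1) the direct proof; 2) the exact form of the criterion under the hypotheses of [10], with no restriction on the Lie algebra. The symplectic case of Proposition 1.4 is classical [8,11]. The dimension count in Theorem 3.2 follows the idea of Bolsinov's codimension two criterion [1,2], and the hypersurface $\Sigma$ used there is familiar from the argument translation method [6].

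Section 1 computes the kernel of one reduced bivector. Section 2 recalls the terminology of pencils. The criterion is proved in Section 3, and Section 4 treats the diagonal action and the examples.

## 1. Reduction of a Poisson bivector at a point

**1.1. Convention and notations.** Manifolds and Lie groups are second countable and real or complex analytic. We view a Poisson bivector $\eta$ on a connected manifold $M$ as a map $T^*M\to TM$, with $\{f,g\}=\eta(df)g$. The open dense set where its rank is maximal is denoted by $R^\eta$.

For an action of $G$ on $M$, let $\xi_M$ be the vector field of $\xi\in\mathfrak g$, and put $\mathfrak g(x)=\{\xi_M(x)\mid\xi\in\mathfrak g\}$. The action is *locally free* if $\xi\mapsto\xi_M(x)$ is injective for all $x$. It is *hamiltonian* if there is a *moment map* $\mu:M\to\mathfrak g^*$ whose components $\psi_\xi=\langle\mu,\xi\rangle$ satisfy $\eta(d\psi_\xi)=\xi_M$ and $\{\psi_\zeta,\psi_\xi\}=\psi_{[\zeta,\xi]}$. Then
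$$d\psi_\xi(\zeta_M)=\langle\mu,[\zeta,\xi]\rangle.\tag{1}$$

For $\nu\in\mathfrak g^*$ put $\mathfrak g^\nu=\{\xi\mid\langle\nu,[\mathfrak g,\xi]\rangle=0\}$, and let $\operatorname{rank}\mathfrak g=\min_\nu\dim\mathfrak g^\nu$. Elements attaining the minimum are *regular*. The others form a proper algebraic subset $\operatorname{Sing}\mathfrak g^*$.

**1.2. Definition.** *Let $\eta$ be $G$-invariant. Its reduction at $x$ is the image $\eta'_x$ of $\eta_x$ in $\bigwedge^2(T_xM/\mathfrak g(x))$.*

The corank of $\eta'_x$ is constant on orbits, and
$$\ker\eta'_x=\{\alpha\in T_x^*M\mid \alpha|_{\mathfrak g(x)}=0,\ \eta(\alpha)\in\mathfrak g(x)\}.\tag{2}$$

**1.3. Lemma.** *Let $G$ preserve $\eta$ and permute its symplectic leaves of maximal dimension transitively. Let $S$ be such a leaf and $\mathfrak h$ the Lie algebra of its stabilizer. Then for every $x\in S$*
$$\mathfrak h=\{\xi\mid\xi_M(x)\in T_xS\},\qquad \mathfrak g(x)+T_xS=T_xM.$$

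**Proof.** Near a point of $S$ the leaves are cut out by independent local Casimir functions $c_i$. Since $\xi_M$ preserves $\eta$, the functions $\xi_Mc_i$ are again Casimirs, so they are locally constant along $S$. Hence $\xi_M$ is tangent to $S$ at one point iff it is tangent everywhere, that is, iff $\xi\in\mathfrak h$.

The action map $G\times S\to M$ has rank $\dim(\mathfrak g(x)+T_xS)$ at $(g,x)$. By the first part this equals the constant $\dim S+\dim\mathfrak g/\mathfrak h$. The image is the open set $R^\eta$, so by Sard's theorem the constant is $\dim M$. Q.E.D.

**1.4. Proposition.** *Assume in addition that the action is locally free and that the stabilizer acts on $(S,\eta|_S)$ with a moment map $\mu:S\to\mathfrak h^*$. Then $\mu$ is a submersion and*
$$\ker\eta'_x\cong\mathfrak h^{\mu(x)}\qquad\text{for every }x\in S.$$

**Proof.** For $0\neq\xi\in\mathfrak h$ we have $\xi_M(x)\ne0$, hence $d_x\psi_\xi\ne0$. Thus $\mu$ is a submersion.

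If $\alpha\in\ker\eta'_x$, then $\eta(\alpha)=\xi_M(x)$ for a unique $\xi$, and $\xi\in\mathfrak h$ because $\eta(\alpha)\in T_xS$. Let us determine which $\xi\in\mathfrak h$ occur. As $\eta|_S$ is nondegenerate, the equation $\eta(\alpha)=\xi_M(x)$ says that $\alpha$ restricts to $d_x\psi_\xi$ on $T_xS$. So by (2) we must solve
$$\alpha|_{T_xS}=d_x\psi_\xi,\qquad \alpha|_{\mathfrak g(x)}=0 .$$
By Lemma 1.3 these two subspaces span $T_xM$ and intersect in $\mathfrak h(x)$. Hence there is at most one solution, and there is one iff $d_x\psi_\xi$ vanishes on $\mathfrak h(x)$. By (1) this means $\xi\in\mathfrak h^{\mu(x)}$. Q.E.D.

A nondegenerate $\eta$ is the case $S=M$, $\mathfrak h=\mathfrak g$.

## 2. Bi-Poisson structures and their complexifications

**2.1. Notations.** A *bi-Poisson structure* is a family $\{\eta^t=t_1\eta_1+t_2\eta_2\}$ of Poisson bivectors, where $\eta_1,\eta_2$ are linearly independent or both zero. If $M$ is real, $\widetilde M$ is a connected complexification to which the bivectors extend holomorphically. The extensions keep their names, and $t$ ranges over $\mathbb C^2$. If $M$ is complex, $\widetilde M=M$.

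**2.2. Definition.** *The structure is dull micro-Jordan if there is a finite union of lines $E=\langle e_1\rangle\cup\dots\cup\langle e_N\rangle\subset\mathbb C^2$ such that, for every $x$, the bivector $\eta^t_x$ is degenerate exactly when $t\in E$.*

As in [10], we use this property on all of $\widetilde M$. Remark 3.3 shows that it suffices to assume it on $M$.

**2.3. Definition.** *The reduction of a $G$-invariant structure is Kronecker at $x\in M$ if the rank of $(\eta^t)'_x$ is independent of $t\in\mathbb C^2\setminus\{0\}$. It is micro-Kronecker if this holds on an open dense subset of $M$.*

If $M/G$ is a manifold, so that $p:M\to M/G$ is a submersion, then $T_xM/\mathfrak g(x)=T_{p(x)}(M/G)$. In that case these are the usual notions for the projected pencil, at $p(x)$ and on $M/G$ respectively.

**2.4. Remark.** We use three textbook facts of complex analysis.

- *Identity theorem.* A proper analytic subset of $\widetilde M$ is nowhere dense in $\widetilde M$, and its intersection with $M$ is nowhere dense in $M$.
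- *Remmert's theorem* [4]. The image of an analytic set under a proper holomorphic map is analytic, of no greater dimension.
- *Hurwitz's theorem.* On a connected open subset of $\mathbb C^m$, a locally uniform limit of holomorphic functions without zeros either has no zeros or is identically zero.

## 3. The criterion for a locally free bi-Poisson action

**3.1. Assumptions and notations.** Let $G$ act on a manifold $M$ with a dull micro-Jordan structure $\{\eta^t\}$. Let the action extend to a locally free holomorphic action of a complexification $\widetilde G$ on $\widetilde M$ (in the complex case $\widetilde G=G$). From now on $\mathfrak g$ is the Lie algebra of $\widetilde G$.

For each $j$ put $R_j=R^{\eta^{e_j}}\subset\widetilde M$ and fix a symplectic leaf $S_j\subset R_j$ of $\eta^{e_j}$. Let $\widetilde G_j$ be its stabilizer, with Lie algebra $\mathfrak g_j$. We assume that

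1. $\widetilde G$ preserves $\eta_1$ and $\eta_2$;
2. $\widetilde G$ is transitive on the leaves of maximal dimension of each $\eta^{e_j}$;
3. $\widetilde G_j$ acts on $(S_j,\eta^{e_j}|_{S_j})$ with a moment map $\mu_j:S_j\to\mathfrak g_j^*$;
4. for $t\notin E$, $\widetilde G$ acts on $(\widetilde M,\eta^t)$ with a moment map $\mu_t:\widetilde M\to\mathfrak g^*$.

These are the hypotheses of [10, Theorem 3.2], without the requirement that the quotients be manifolds.

Put $R=M\cap R_1\cap\dots\cap R_N$. (The statement in [10] prints the complement of $p(\bigcup R_j)$, which we take to be a misprint for $p(R)$.) For $x\in R$, assumption 2 lets us choose points $y_j\in S_j\cap\widetilde Gx$. We call $x$ *$\mu$-regular* if all $\mu_t(x)$, $t\notin E$, and all $\mu_j(y_j)$ are regular. By (3) below this does not depend on the choices.

Finally, let $\Sigma$ be the union of the irreducible components of $\operatorname{Sing}\mathfrak g^*$ of codimension one. It is empty if $\operatorname{codim}\operatorname{Sing}\mathfrak g^*\ge2$, for instance if $\mathfrak g$ is reductive.

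**3.2. Theorem.** *Under Assumptions 3.1 the following hold.*

*(a) If $M/G$ is a manifold, then $\{\eta^t\}$ is projectable via $p$. The projection is a bi-Poisson structure provided $\eta_1',\eta_2'$ are linearly independent or both zero.*

*(b) The reduction is Kronecker at $x\in R$ iff the numbers $\dim\mathfrak g^{\mu_t(x)}$, $t\notin E$, and $\dim\mathfrak g_j^{\mu_j(y_j)}$, $1\le j\le N$, all coincide. In particular, it is Kronecker at a $\mu$-regular point iff*
$$\operatorname{rank}\mathfrak g=\operatorname{rank}\mathfrak g_1=\dots=\operatorname{rank}\mathfrak g_N.\tag{R}$$

*(c) The reduction is micro-Kronecker iff (R) holds and*
$$\text{the set }D=\mu_t^{-1}(\Sigma)\text{ does not depend on }t\notin E.\tag{D}$$
*In that case the $\mu$-regular points form an open dense subset of $M$. In particular, if $\operatorname{codim}\operatorname{Sing}\mathfrak g^*\ge2$, then (R) alone is necessary and sufficient.*

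**Proof.** (a) By invariance $p_*\eta^t_x$ depends only on $p(x)$, so it defines a bivector on $M/G$, linear in $t$. The map $p^*$ is injective and preserves brackets, so the Jacobi identity descends.

(b) Let $k(t,x)$ be the corank of $(\eta^t)'_x$ for $x\in\widetilde M$. At a real point the space $T_x\widetilde M/\mathfrak g(x)$ is the complexification of its real counterpart, so $k$ is the corank relevant to Definition 2.3. Proposition 1.4 gives
$$k(t,x)=\dim\mathfrak g^{\mu_t(x)}\quad(t\notin E),\qquad k(e_j,x)=\dim\mathfrak g_j^{\mu_j(y_j)}\quad(y_j\in S_j\cap\widetilde Gx).\tag{3}$$
This proves (b).

(c) Put $n=\dim\widetilde M$ and $r=\operatorname{rank}\mathfrak g$. For fixed $t$, the function $k(t,\cdot)$ equals its minimum outside a proper analytic set. The moment maps are submersions, so their images contain regular elements, and (3) yields
$$\min k(t,\cdot)=r\quad(t\notin E),\qquad \min k(e_j,\cdot)=\operatorname{rank}\mathfrak g_j.\tag{4}$$
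The set
$$B=\{([t],x)\in\mathbb{CP}^1\times\widetilde M\mid k(t,x)>r\}$$
is analytic, being locally defined by minors. Its projection $Y\subset\widetilde M$ is analytic by Remmert's theorem.

*Sufficiency.* Assume (R) and (D), and consider the part of $B$ over the dense open set $\widetilde M\setminus D$. For $t\notin E$ its fibre over $[t]$ is $\mu_t^{-1}(\operatorname{Sing}\mathfrak g^*\setminus\Sigma)$. This has dimension at most $n-2$, since $\mu_t$ is a submersion. The $N$ remaining fibres have dimension at most $n-1$, by (4) and (R). So this part of $B$ has dimension at most $n-1$, and $Y\ne\widetilde M$.

On the open dense subset $M\setminus Y$ of $M$ we have $k(t,x)=r$ for all $t\ne0$. By (3), the $\mu$-regular points are exactly those of $R\setminus Y$.

*Necessity.* Fix $t_0\notin E$. If the reduction is micro-Kronecker, there is a Kronecker point $x_0$ at which the finitely many functions $k(t_0,\cdot),k(e_1,\cdot),\dots,k(e_N,\cdot)$ are all minimal. Then (4) gives (R). This finishes the proof if $\Sigma=\emptyset$.

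Otherwise, note that $x_0\notin Y$, so $Y$ is nowhere dense. Singularity of $\nu\in\mathfrak g^*$ depends only on $\nu|_{[\mathfrak g,\mathfrak g]}$. Hence $\Sigma$ is the zero set of a polynomial $f$ in the quantities $\langle\nu,[\zeta,\xi]\rangle$. By (1),
$$\langle\mu_t,[\zeta,\xi]\rangle=\langle(\eta^t)^{-1}\xi_{\widetilde M},\zeta_{\widetilde M}\rangle ,$$
so $F(t,x)=f(\mu_t(x))$ is holomorphic on $(\mathbb C^2\setminus E)\times\widetilde M$. For $x\notin Y$ the function $F(\cdot,x)$ has no zeros. Such $x$ are dense and $\mathbb C^2\setminus E$ is connected. By Hurwitz's theorem, every $F(\cdot,x)$ either has no zeros or vanishes identically. This is (D). Q.E.D.

**3.3. Remark.** Suppose Definition 2.2 is assumed only at real points. The multiplicities of the roots of $\bigwedge^{n/2}\eta^t_x$ are then locally constant on $M$. Hence $\bigwedge^{n/2}\eta^t=P(t)\,w$ for a fixed binary form $P$ and a multivector field $w$, first on $M$ and then on $\widetilde M$.

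The zero set of $w$ is invariant, analytic and disjoint from $M$. By assumption 2 it contains no leaf of maximal dimension of any $\eta^{e_j}$, so deleting it leaves these leaves nonempty and connected. Thus it can be removed from $\widetilde M$ without affecting Assumptions 3.1.

## 4. The diagonal action on a product of coadjoint orbits

**4.1. Notations.** Let $G$ be a connected complex Lie group acting diagonally on a product $\mathcal O=O_1\times\dots\times O_N$ of coadjoint orbits. One-point factors can be omitted, and we assume there are none. Let $\eta_{(i)}$ be the canonical bivector of the $i$-th factor. For distinct $a_1,\dots,a_N\in\mathbb C$ put
$$\ell_i(t)=t_1+a_it_2,\qquad \eta^t=\sum_i\ell_i(t)\,\eta_{(i)} .$$
This pencil is invariant and dull micro-Jordan, with $e_j=(a_j,-1)$.

Let $\mathcal N\subset\mathcal O$ be the invariant analytic set of points with nondiscrete stabilizer. Following [10], call $\mathcal O$ *admissible* if $\mathcal N\neq\mathcal O$ and $\operatorname{rank}\mathfrak g^{x_j}=\operatorname{rank}\mathfrak g$ for $x_j\in O_j$ and all $j$. Put
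$$\mu_t(x)=\sum_i\frac{x_i}{\ell_i(t)},\qquad \mu_j(x)=\sum_{i\ne j}\frac{x_i|_{\mathfrak g^{x_j}}}{a_j-a_i}.\tag{5}$$
The next statement is the corrected form of [10, Theorem 4.4].

**4.2. Theorem.** *Let $\mathcal O$ be admissible. The reduction of $\{\eta^t\}$ is micro-Kronecker iff (D) holds on $\mathcal O\setminus\mathcal N$, and in particular whenever $\operatorname{codim}\operatorname{Sing}\mathfrak g^*\ge2$. The projection to $M/G$ is then micro-Kronecker for every invariant open $M\subset\mathcal O$ whose quotient is a manifold. In all cases, the reduction is Kronecker at each $x\notin\mathcal N$ for which the elements (5) are regular for all $t\notin E$ and all $j$.*

**Proof.** We check Assumptions 3.1 on $\mathcal O\setminus\mathcal N$. The leaves of $\eta^{e_j}$ on $\mathcal O$ are the fibres of $\mathcal O\to O_j$. The group permutes them transitively, and the fibre over $x_j$ has stabilizer algebra $\mathfrak g^{x_j}$. Hence no fibre lies in $\mathcal N$, and the fibres remain nonempty and connected when $\mathcal N$ is removed.

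On the $i$-th factor, $x_i/c$ is a moment map for $c\,\eta_{(i)}$ whenever $c\neq0$, and moment maps add on products. Since $\ell_i(e_j)=a_j-a_i$, formulas (5) give the required moment maps. Admissibility gives (R), and Theorem 3.2 applies. Q.E.D.

The following examples satisfy the hypotheses and the rank equalities of both Theorem 3.2 and Theorem 4.4 of [10].

**4.3. Example** (regularity of the moments cannot be omitted). Let $G=\mathrm{SL}(2,\mathbb C)$ and $N=3$, and identify $\mathfrak g^*$ with $\mathfrak g$. Choose $x_1,x_2$ generating $\mathfrak g$, fix $t\notin E$, and define $x_3\ne0$ by $\mu_t(x)=0$. The triples in $\mathcal O$ that generate $\mathfrak g$ form an open set on which the action is locally free and the quotient is a manifold.

Each $\mathfrak g^{x_j}$ is one-dimensional, so (R) holds. But (3) gives $k(t,x)=3$ and $k(e_j,x)=1$. The reduction is not Kronecker at $x$.

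**4.4. Example** (condition (D) cannot be omitted). Let $G$ be the affine group of $\mathbb C$. In coordinates on $\mathfrak g^*$ with $\{u,v\}=v$, it acts by $(u,v)\mapsto(u+bv,sv)$, simply transitively on $O=\{v\ne0\}$. Take $\mathcal O=O\times O$. The action is free and all ranks in (R) are zero.

The quotient is $\mathbb C^*\times\mathbb C$, with coordinates $y=v_2/v_1$ and $z=u_2-yu_1$, and
$$\{z,y\}^t=y\,\bigl(\ell_2(t)+y\,\ell_1(t)\bigr).$$
At every point this is a nonzero linear form in $t$, so it vanishes for some $t\ne0$ but not for all. The projection is therefore a bi-Poisson structure that is nowhere Kronecker. Here $\Sigma=\{v=0\}$, and $\mu_t^{-1}(\Sigma)=\{y=-\ell_2(t)/\ell_1(t)\}$ moves with $t$.
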